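\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newcommand{\G}{\mathscr G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\dom}{\mathop{\boldsymbol d}\nolimits}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\title[An Effros--Hahn theorem for ample groupoid algebras]{An Effros--Hahn theorem for ample groupoid algebras with isotropy of finite Hirsch length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Exel's Effros--Hahn conjecture, over every uncountable field of characteristic zero, for all second countable ample groupoids whose isotropy groups are elementary amenable of finite Hirsch length: each primitive ideal is the annihilator of a simple module induced from isotropy. The primitive ideals are moreover exactly the rational prime ideals. For polycyclic-by-finite isotropy the characteristic is arbitrary, and over any commutative base ring the prime ideals are those induced from prime ideals of isotropy group rings. Finite Hirsch length is the exact dividing line for solvable and for linear isotropy. Likewise, a finitely generated linear group satisfies the conjecture over $\mathbb C$ for all of its actions if and only if it is elementary amenable of finite Hirsch length.
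\end{abstract}

\maketitle

\section{Introduction}
Effros and Hahn~\cite{EH} proposed that, when an amenable group acts on a locally compact space, all primitive ideals of the crossed product should arise by induction from stabilizers. Under separability assumptions this is now a theorem, due to Sauvageot~\cite{Sau} and Gootman and Rosenberg~\cite{GR} for groups, and to Renault~\cite{Ren} and Ionescu and Williams~\cite{IW} for groupoids. It underlies explicit descriptions of primitive spectra, such as that of Christensen and Neshveyev~\cite{CN} for isotropy of local polynomial growth.

Steinberg~\cite{St10} attached an algebra $R\G$ to an ample groupoid $\G$ and a commutative ring $R$, and showed that a simple module over an isotropy group ring $RG_u$ induces a simple $R\G$-module. Exel conjectured that the annihilators of these modules exhaust the primitive ideals of $R\G$; see~\cite{St21}. Dokuchaev and Exel~\cite{DE} and Demeneghi~\cite{Dem} wrote ideals over a field as intersections of induced ideals. Steinberg~\cite{St21} did so over any ring and proved that a primitive ideal is the annihilator of one induced module. He could take this module to be simple when every non-zero $RG_u$-module has a maximal submodule. That hypothesis, which is also used in~\cite{CGS}, holds for finite groups over a field but fails for $\ZZ$. Beyond it, the published results that we know of concern particular families: ultragraph Leavitt path algebras~\cite{DGN}, and Kumjian--Pask algebras under additional assumptions~\cite{Ng}.

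In this paper we prove the conjecture under a hypothesis on the isotropy alone. Let $K$ be an uncountable field of characteristic zero and $\G$ a second countable ample groupoid, Hausdorff or not, whose isotropy groups are elementary amenable of finite Hirsch length. Then every primitive ideal of $K\G$ is the annihilator of an induced simple module, and a prime ideal is primitive precisely when it is rational (Theorem~\ref{t:main}). The admissible groups include all polycyclic, locally finite and finite rank solvable groups. They are closed under extensions and under direct limits of bounded Hirsch length, which is how isotropy groups of germs tend to be built. Thus the theorem applies to higher rank graphs, to Deaconu--Renault groupoids of $\mathbb N^k$-actions, to partial actions of the groups just listed, and to their self-similar actions in the sense of~\cite{EP}. There is a version in positive characteristic, which covers polycyclic-by-finite isotropy, and a version for prime ideals over arbitrary commutative rings (Theorem~\ref{t:prime}).

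Finite Hirsch length plays the part that amenability plays for $C^*$-algebras. For solvable or linear isotropy, and for actions of finitely generated linear or metabelian groups, it is necessary as well as sufficient (Theorem~\ref{t:sharp}). The necessity comes from a short example modelled on one of Pearson and Stephenson~\cite{PS}; the substance of the dichotomy is its positive half. We do not decide what happens for groups outside these classes, such as infinite finitely generated torsion groups.

The argument of~\cite{St21} looks for a simple quotient of a stalk of the given simple module, and such a quotient need not exist. We discard the module and keep only a countable chain of ideals that the new module has to detect. We then show that an infinite non-vanishing product along this chain can be carried from the groupoid to an isotropy group, and from there down a normal series, as in the Mackey machine. The outcome is a Baire category theorem for the primitive ideals of crossed products that are in general far from Noetherian (Theorem~\ref{t:baire}). Countable separation and the Baire property were brought to bear on primitive ideals by Dixmier~\cite{Dix} and Farkas~\cite{Far}, and our non-vanishing condition is a variant of the $T$-nilpotence of Bass~\cite{Bass}. When $\G$ is a polycyclic-by-finite group, the equivalence of primitivity and rationality is known~\cite{LP}; we do not use it.

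\section{Preliminaries}
We collect here the background that we need. Nothing in this section is new. Modules are unitary left modules unless we say otherwise.

\subsection{Groupoid algebras and induced modules}
We follow the notation of~\cite{St21}. An \emph{ample groupoid} $\G$ is an \'etale groupoid whose unit space is locally compact Hausdorff with a basis of compact open sets. For a commutative ring with unit $R$, the algebra $R\G$ is spanned by the characteristic functions $1_U$ of the compact open bisections, with $1_U1_V=1_{UV}$. If $\G$ is second countable, then there are countably many such bisections and each isotropy group $G_u$ is countable.

For a unit $u$, let $R\G u$ be the free $R$-module on the arrows with domain $u$. It is an $R\G$-$RG_u$-bimodule, in which $f\cdot u=\sum_{\dom(\gamma)=u}f(\gamma)\gamma$. Choosing an arrow $\gamma_v\colon u\to v$ for each $v$ in the orbit of $u$ gives a basis over $RG_u$. One puts $\Ind_u(V)=R\G u\otimes_{RG_u}V$. We say that \emph{Exel's conjecture holds for $R\G$} if each primitive ideal equals $\ann(\Ind_u(V))$ for some $u$ and some simple $RG_u$-module $V$.

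\begin{Lemma}\label{l:germ}
If $f\cdot u=0$, then $f1_U=0$ for some compact open neighborhood $U$ of $u$ in the unit space. For each commutative $R$-algebra $L$, the natural map $L\otimes_RR\G\to L\G$ is an isomorphism.
\end{Lemma}
\begin{proof}
Write $f=\sum c_i1_{U_i}$. The sets $\dom(U_i)$ are clopen and the sets $\dom(U_i\cap U_j)$ are open. So, for small $U$, we have $U_iU=\emptyset$ if $u\notin\dom(U_i)$, and $U_iU=U_jU$ if $U_i$ and $U_j$ share an arrow with domain $u$. If $f\cdot u=0$, then the terms of $\sum c_i1_{U_iU}$ cancel formally. By the same argument, an element $\sum c_i\otimes 1_{U_i}$ of the kernel of the surjection $L\otimes_RR\G\to L\G$ is killed on the right by $1\otimes 1_U$ for some neighborhood $U$ of each unit. It is zero by compactness of $\bigcup\dom(U_i)$.
\end{proof}

\subsection{Groups of finite Hirsch length}
Let $p$ be a prime or zero. We call a group \emph{$p$-tame} if it has a finite series of normal subgroups, each factor of which is of one of the following types:
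\begin{enumerate}
\item[(a)] finite;
\item[(b)] locally finite, with no element of order $p$ (no restriction if $p=0$);
\item[(c)] abelian, with a quotient of type (b) by a finitely generated subgroup.
\end{enumerate}
Each type passes to subgroups. Polycyclic-by-finite groups are $p$-tame for all $p$. Hillman and Linnell~\cite{HL} proved that an elementary amenable group of finite Hirsch length has a locally finite normal subgroup with virtually solvable quotient. Hence the $0$-tame groups are exactly the elementary amenable groups of finite Hirsch length.

\subsection{Prime rings}
We often use that a division algebra of countable dimension over an uncountable field is algebraic.

Let $A$ be a prime ring, possibly without unit. Its \emph{extended centroid} $C$ is the field of germs of bimodule maps from non-zero ideals to $A$, and $AC$ is its central closure. Martindale's lemma~\cite[Theorem~2.3.3]{BMM} says that if $b_1,\ldots,b_m\in A$ are linearly independent over $C$, then there is an operator $T(x)=\sum_j r_jxs_j$, with $r_j,s_j\in A$, such that $T(b_1)\neq0$ and $T(b_i)=0$ for $i>1$. We say that $A$ is \emph{countably separated} if it has a countable family of non-zero ideals such that every non-zero ideal contains a member of the family.

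\begin{Lemma}\label{l:sep}
Let $A$ be a prime ring such that $AC$ has countable dimension over $C$.
\begin{enumerate}
\item For each field $L\supseteq C$, the ring $L\otimes_CAC$ is prime and countably separated.
\item If $A$ has countable dimension over a field $K$ and $C$ is algebraic over $K$, then $A$ is countably separated.
\item If $A$ is primitive and of countable dimension over an uncountable field $K$, then $C$ is algebraic over $K$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose a $C$-basis $b_1,b_2,\ldots$ of $AC$ inside $A$. For $i\leq m$, let $T_{m,i}$ be an operator as above that kills $b_j$ for $j\leq m$, $j\neq i$, and has $t_{m,i}=T_{m,i}(b_i)\neq0$. Then $T_{m,i}(\sum_{j\leq m}c_jb_j)=c_it_{m,i}$. So each non-zero ideal of $L\otimes_CAC$ contains one of the elements $t_{m,i}\in A$, and (1) follows.

For (2), write $A$ as a union of finite dimensional subspaces $V_n$. There are an integer $m=m(n)$ and a finite extension $C_n\subseteq C$ of $K$ with $V_n\subseteq\sum_{j\leq m}C_nb_j$. Choose a non-zero ideal $U_n$ of $A$ with $C_nU_n=U_n$. An ideal meeting $V_n\setminus\{0\}$ contains some $ct_{m,i}$ with $0\neq c\in C_n$. It therefore contains $ct_{m,i}U_n=t_{m,i}U_n\neq0$.

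For (3), let $M$ be a faithful simple module. Given $\lambda\in C$, take a non-zero ideal $U$ with $\lambda U\subseteq A$. Then $M=UM$, and $\sum a_im_i\mapsto\sum(\lambda a_i)m_i$, for $a_i\in U$, is well defined because $U$ kills no non-zero element of $M$. This embeds $C$ in the division algebra $\End_A(M)$, which has countable dimension.
\end{proof}

\section{Persistent chains of ideals}
In this section we introduce the property that will be carried through the reduction, and the tool that carries it.

\subsection{Persistence}
By a \emph{chain} in a ring $A$ we mean a sequence $\fa$ of ideals $\fa_1\supseteq\fa_2\supseteq\cdots$. The chain \emph{persists} on a module $M$ if there are $m\in M$ and $a_n\in\fa_n$ such that
\[a_n\cdots a_2a_1m\neq0\quad\text{for all }n.\]
We call $M$ \emph{$\fa$-torsion-free} if no $\fa_n$ kills a non-zero element of $M$. In that case such a sequence can be started from any $m\neq0$.

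\begin{Lemma}\label{l:persist}
Let $\fa$ be a chain and $M$ a module.
\begin{enumerate}
\item If $\fa$ persists on a subquotient of $M$, then it persists on $M$.
\item Suppose that $\fa$ persists on $M$. If $M$ is a sum of submodules, then $\fa$ persists on one of them. If $M$ has a finite filtration, then $\fa$ persists on one of the factors.
\item If $\fa$ persists on $M$, then $M$ has a proper submodule $\tau(M)$, stable under all endomorphisms, such that $M/\tau(M)$ is $\fa$-torsion-free.
\end{enumerate}
\end{Lemma}
\begin{proof}
Item (1) is clear. If a sequence $(a_n)$ witnesses persistence for $m_1+\cdots+m_k$, then it does so for some $m_i$. In a finite filtration, the depth of $a_n\cdots a_1m$ is non-decreasing, and so is constant from some $n_0$ on. As $a_{n_0+n}\in\fa_n$, this proves (2).

Let $\tau(M)$ consist of those $m$ such that, for every sequence $a_n\in\fa_n$, some product $a_n\cdots a_1m$ vanishes. This is a proper submodule stable under endomorphisms. Suppose that $\fa_km\subseteq\tau(M)$. For any sequence $(a_n)$ we have $a_k\cdots a_1m\in\tau(M)$, so this element is killed by an initial product of the sequence $(a_{k+n})_n$. Thus $m\in\tau(M)$.
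\end{proof}

We say that a unital ring $B$ has the \emph{Baire property} if, whenever $I$ is an ideal and a chain $\fa$ persists on $B/I$, there is a simple module that is annihilated by $I$ and by none of the $\fa_n$. Division rings have this property.

\subsection{Dense bimodules}
Let $A$ be a ring and $B$ a unital ring. Let $Y\neq0$ be an $A$-$B$-bimodule that is free over $B$, with basis $(y_i)$. We call $Y$ \emph{dense} if, for each finite set $\Phi$ of indices, each $i\in\Phi$ and each $y\in Y$, there is $a\in A$ with $ay_i=y$ and $ay_k=0$ for $k\in\Phi\setminus\{i\}$.

The bimodule $R\G u$ is dense. Indeed, each $\gamma_v$ generates it over $R\G$, and finitely many units can be separated by compact open sets.

For $a\in A$, write $ay_j=\sum_iy_ia_{ij}$. For an ideal $I$ of $A$, let $c(I)$ be the ideal of $B$ generated by the entries $a_{ij}$ with $a\in I$. The first two items below are abstract forms of results in~\cite{St10,DE}.

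\begin{Prop}\label{p:transfer}
Let $Y$ be a dense $A$-$B$-bimodule and $I$ an ideal of $A$.
\begin{enumerate}
\item If $V$ is a simple $B$-module, then $Y\otimes_BV$ is simple.
\item We have $IY=Yc(I)$. In particular, $I$ annihilates $Y\otimes_BV$ if and only if $c(I)$ annihilates $V$.
\item If $B$ has the Baire property and a chain $\fa$ persists on $Y/IY$, then there is a simple $B$-module $V$ such that $Y\otimes_BV$ is annihilated by $I$ and by none of the $\fa_n$.
\end{enumerate}
\end{Prop}
\begin{proof}
By density, the submodule generated by $\sum y_k\otimes v_k$ contains $Y\otimes v_i$ for each $i$. This gives (1).

The inclusion $IY\subseteq Yc(I)$ is clear. Let $f\in I$ and $y\in Y$. Choose $a$ sending $y_i$ to $y$ and killing the other basis elements that occur in $fy_j$. Then $yf_{ij}=afy_j\in IY$, and (2) follows.

For (3), by Lemma~\ref{l:persist}(2) and its proof, there are an index $i_0$ and elements $a_n\in\fa_n$ with $a_n\cdots a_1y_{i_0}\notin Yc(I)$ for all $n$. Consider the finite sequences $(i_1,\ldots,i_n)$ such that
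\[(a_n)_{i_ni_{n-1}}\cdots(a_1)_{i_1i_0}\notin c(I).\]
They form a tree, which has vertices at every level. It is finitely branching because the matrices are column finite. By K\"onig's lemma it has an infinite branch, and so the chain $(c(\fa_n))$ persists on $B/c(I)$. Take a simple module $V$ annihilated by $c(I)$ and by no $c(\fa_n)$, and apply (2).
\end{proof}

\section{The Baire property for crossed products}
Throughout this section, $K$ is an uncountable field of characteristic $p\geq0$. For a group $H$, an \emph{$H$-graded division algebra} is a unital $K$-algebra $B=\bigoplus_{h\in H}B_h$, graded by $H$, in which each $B_h$ is non-zero and each non-zero homogeneous element is invertible. In other words, $B$ is a crossed product of $H$ over a division algebra. We are interested in $KH$, but the induction requires this generality.

\begin{Thm}\label{t:baire}
If $H$ is $p$-tame, then every $H$-graded division algebra of countable dimension over $K$ has the Baire property.
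\end{Thm}

For the rest of the section we fix an $H$-graded division algebra $B$ of countable dimension and a normal subgroup $Z\lhd H$, and we put $S=\bigoplus_{z\in Z}B_z$. Conjugation by a homogeneous unit of $B$ preserves $S$. We also fix an ideal $I$ of $B$ and a chain $\fa$ that persists on $B/I$.

\subsection{Clifford theory}
The following is a form of the stable Clifford theory of Dade~\cite{Dade}.

\begin{Lemma}\label{l:clifford}
Let $W$ be a simple $S$-module, put $Y=B\otimes_SW$, and let $B'=\End_B(Y)$ act on the right. Then $B'$ is a $T$-graded division algebra of countable dimension for some subgroup $T\leq H/Z$, and $Y$ is a dense $B$-$B'$-bimodule.
\end{Lemma}
\begin{proof}
For $g\in H/Z$ choose a homogeneous unit $u_g$ with degree in $g$. Then $Y$ is the direct sum of the simple $S$-modules $Y_g=u_g\otimes W$. Since $W$ is cyclic,
\[B'=\Hom_S(W,Y)=\bigoplus_{g\in H/Z}B'_g,\qquad B'_g=\Hom_S(W,Y_g),\]
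and $B'$ has countable dimension. A non-zero element of $B'_g$ maps each $Y_h$ bijectively onto $Y_{hg}$, and so is invertible. Hence $T=\{g\mid Y_g\cong W\}$ is a subgroup and $B'$ is a $T$-graded division algebra.

Let $(w_j)$ be a basis of $W$ over $\Delta=B'_1=\End_S(W)$, and let $h$ run over representatives of the left cosets of $T$. The elements $u_h\otimes w_j$ form a basis of $Y$ over $B'$, and each of them generates $Y$ over $B$. The simple $S$-modules $Y_h$ are pairwise non-isomorphic and have endomorphism ring $\Delta$. By Jacobson's density theorem, some element of $S$ fixes a prescribed basis element and kills finitely many prescribed others. Therefore $Y$ is dense.
\end{proof}

\subsection{Locally finite normal subgroups}
Nested idempotents were used to construct simple modules over locally finite groups by Formanek and Snider~\cite{FS}.

\begin{Prop}\label{p:locfin}
If $Z$ is of type \textup{(a)} or \textup{(b)}, then $\fa$ persists on $(B/I)\otimes_SW$ for some simple $S$-module $W$.
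\end{Prop}
\begin{proof}
If $Z$ is finite, then $S$ is Artinian and its radical $J$ generates a nilpotent ideal $JB$. By Lemma~\ref{l:persist}, $\fa$ persists on $B/(I+JB)$, and we may replace $I$ by $I+JB$. If $Z$ is of type (b), then Maschke's theorem applies to its finite subgroups. So in both cases we may assume that the image $\bar S$ of $S$ in $\bar B=B/I$ is an ascending union of semisimple Artinian unital subrings $S_1\subseteq S_2\subseteq\cdots$.

Choose $a_n\in\fa_n$ such that $x_n=a_n\cdots a_1$ is non-zero in $\bar B$ for all $n$. Put $e_0=1$. Suppose that $e_{k-1}\in S_k$ is an idempotent with $x_ne_{k-1}\neq0$ for all $n$, and write it as a sum of orthogonal primitive idempotents of $S_k$. One of the summands, say $e_k$, satisfies $x_ne_k\neq0$ for all $n$.

The left ideals $\bar S(1-e_k)$ increase with $k$. Let $W$ be the quotient of $\bar S$ by their union, and let $w\neq0$ be the class of $1$. If $s\in S_k$ and $sw\neq0$, then $se_k\neq0$. Thus $S_kse_k$ contains $e_k$, and $w=e_kw\in\bar Ssw$. So $W$ is simple. Finally, $\bar B\otimes_SW=\bar B/\bigcup_k\bar B(1-e_k)$, and $x_n\otimes w\neq0$ because $x_ne_k\neq0$ for all $k$.
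\end{proof}

\subsection{Abelian normal subgroups}
Assume in this subsection that $Z$ is of type (c), and let $C$ be the center of $S$. The next lemma is where finiteness of the rank is used.

\begin{Lemma}\label{l:center}
The following hold.
\begin{enumerate}
\item The ring $C$ has finite Krull dimension. If $\mathfrak r$ is the union of an ascending sequence of proper ideals $\mathfrak r_n$ of $C$, then $\dim C/\mathfrak r=\dim C/\mathfrak r_n$ for large $n$.
\item For each prime $\fp$ of $C$, the ideal $\fp C_\fp$ is finitely generated.
\item For each maximal ideal $\fm$ of $C$, the ring $S/\fm S$ is simple or zero.
\end{enumerate}
\end{Lemma}
\begin{proof}
As $Z$ is abelian, conjugation by a homogeneous unit of $S$ preserves degrees in $S$. So $C$ is a graded subring. It is a commutative $Z_0$-graded division algebra for some $Z_0\leq Z$, and $C_1$ is a field. Choose a finitely generated subgroup $Z_1\leq Z_0$ with $Z_0/Z_1$ of type (b), and put $C'=\bigoplus_{z\in Z_1}C_z$. Then $C'$ is a finitely generated $C_1$-algebra and $C$ is integral over $C'$. Hence $\dim C/\mathfrak r=\dim C'/(\mathfrak r\cap C')$ for all proper ideals $\mathfrak r$, and (1) follows since $C'$ is Noetherian.

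Let $\fp'=\fp\cap C'$, with residue field $\kappa'$. The ring $C\otimes_{C'}\kappa'$ is a commutative twisted group algebra of $Z_0/Z_1$ over $\kappa'$. By Maschke's theorem it is von Neumann regular. Its localization $C_\fp/\fp'C_\fp$ is thus a field, so $\fp C_\fp=\fp'C_\fp$. This proves (2).

Suppose that $S/\fm S\neq0$, and let the field $L$ be the image of $C$ in it. In a non-zero ideal, choose a non-zero element $a=\sum_{i=1}^nu_i\lambda_i$, with $u_i\in S$ homogeneous, $\lambda_i\in L$ and $n$ minimal. We may assume that $u_1=1$. Let $v$ be a homogeneous unit of $S$. Then $u_i'=vu_iv\inv-u_i$ lies in the same homogeneous component as $u_i$, and $u_1'=0$. By minimality, $\sum u_i'\lambda_i=vav\inv-a=0$. If some $u_k'$ were non-zero, then
\[a=\sum_i\bigl(u_i-u_k(u_k')\inv u_i'\bigr)\lambda_i\]
would be a shorter expression for $a$. So all $u_i$ lie in $C$, and $a\in L$ is invertible.
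\end{proof}

\begin{Prop}\label{p:abelian}
If $Z$ is of type \textup{(c)}, then $\fa$ persists on $(B/I)\otimes_SW$ for some simple $S$-module $W$.
\end{Prop}
\begin{proof}
We pass in turn to a prime ideal of $C$, to a maximal ideal of $C$, and to a simple $S$-module.

\smallskip
\emph{Step 1. There is a prime $\fp$ of $C$, with residue field $\kappa$, such that $\fa$ persists on $(B/I)\otimes_C\kappa$.}

By Lemma~\ref{l:persist}(3), the quotient $E=(B/I)/\tau(B/I)$ is a non-zero $B$-bimodule that is $\fa$-torsion-free on the left. For $y\in E$, put $r(y)=\{c\in C\mid yc=0\}$. Choose $y\neq0$ for which $\delta=\dim C/r(y)$ is minimal.

We first replace $y$ by an element that commutes with $C$. Write $y$ as the image of a sum $u_1+\cdots+u_m$ of homogeneous units. For $c\in C$, define an operator on $E$ by
\[D_{i,c}(e)=ce-e\,(u_i\inv cu_i).\]
Since $u_i\inv Cu_i=C$ is commutative, these operators commute with one another and can only enlarge $r(\cdot)$. Also $D_{i,c}$ kills the image of $u_i$, so every product $D_{m,c_m}\cdots D_{1,c_1}$ kills $y$. Let $j<m$ be maximal such that some $y'=D_{j,c_j}\cdots D_{1,c_1}(y)$ is non-zero. Then $y'$ is killed by all the $D_{j+1,c}$. Consequently $x=u_{j+1}\inv y'$ is non-zero, commutes with $C$, and has $r(x)\supseteq r(y)$.

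Choose $a_n\in\fa_n$ such that all $x_n=a_n\cdots a_1x$ are non-zero. The ideals $r(x)\subseteq r(x_1)\subseteq\cdots$ all have quotients of dimension $\delta$, by minimality. By Lemma~\ref{l:center}(1), there is a prime $\fp$ containing all of them with $\dim C/\fp=\delta$. This prime is minimal over $r(x)$, so Lemma~\ref{l:center}(2) gives $\fp^kC_\fp\subseteq r(x)C_\fp$ for some $k$.

As $x$ commutes with $C$, the left module $Bx$ is also a right $C$-module. Put $M=Bx\otimes_CC_\fp$. The elements $x_n\otimes1$ are non-zero, since $r(x_n)\subseteq\fp$, and $M\fp^k=0$. By Lemma~\ref{l:persist}(2), $\fa$ persists on some $M\fp^i/M\fp^{i+1}$. This $B$-$\kappa$-bimodule is generated by the classes $v$ of the elements $x\otimes s$ with $s\in\fp^i$, and these satisfy $cv=vc$ for $c\in C$. It is therefore a sum of quotients of $(B/I)\otimes_C\kappa$. Another application of Lemma~\ref{l:persist} completes the step.

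\smallskip
\emph{Step 2. There is a maximal ideal $\fm$ of $C$ such that $\fa$ persists on $N=(B/I)/(B/I)\fm$.}

Clearing a denominator, we find $e\in B/I$ and new elements $a_n\in\fa_n$ such that $e_n=a_n\cdots a_1e$ has $e_n\otimes1\neq0$ in $(B/I)\otimes_C\kappa$ for all $n$. Choose $\kappa$-linear functionals $\ell_n$ on this space with $\ell_n(e_n\otimes1)=1$. Let $D$ be the $K$-subalgebra of $\kappa$ generated by $C/\fp$ and all values $\ell_n(b\otimes1)$ with $b\in B/I$. It has countable dimension. Let $\mathfrak n$ be a maximal ideal of $D$. Then $D/\mathfrak n$ is algebraic over $K$, so the kernel $\fm$ of $C\to D/\mathfrak n$ is maximal. Now $\ell_n$ maps $(B/I)\fm\otimes1$ into $\mathfrak n$. Hence $e_n\notin(B/I)\fm$ for all $n$.

\smallskip
\emph{Step 3. Any simple module $W$ over $\bar S=S/\fm S$ has the required property.}

The ring $\bar S$ acts on the right of $N\neq0$, so it is simple by Lemma~\ref{l:center}(3). The quotient $N'=N/\tau(N)$ is a non-zero $B$-$\bar S$-bimodule that is $\fa$-torsion-free. As an $S$-$\bar S$-bimodule, it is a sum of images of the bimodules $uS\otimes_S\bar S$, where $u$ is a homogeneous unit of $B$. These bimodules are simple, so $N'$ is a semisimple $S$-$\bar S$-bimodule.

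Call $v\in N'$ \emph{normal} if $Sv=v\bar S$ and this is a free right $\bar S$-module with basis $v$. By semisimplicity, every non-zero sub-bimodule contains a normal element, and $v\bar S$ is a direct summand of $N'$ when $v$ is normal. Moreover, if $v$ is normal, then $\fa_nv$ is a non-zero sub-bimodule. So we can choose normal elements $v_0,v_1,\ldots$ with $v_n=a_nv_{n-1}$ and $a_n\in\fa_n$. For $0\neq w\in W$, all the elements $v_n\otimes w$ of $N'\otimes_{\bar S}W$ are non-zero. This module is a quotient of $(B/I)\otimes_SW$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:baire}]
We induct on the number of factors in a series for $H$. If there are none, then $B$ is a division ring. Otherwise, let $Z$ be the lowest term of the series and suppose that $\fa$ persists on $B/I$. Proposition~\ref{p:locfin} or~\ref{p:abelian} yields a simple $S$-module $W$ such that $\fa$ persists on $Y/IY$, where $Y=B\otimes_SW$. By Lemma~\ref{l:clifford}, $Y$ is a dense $B$-$B'$-bimodule, with $B'$ a graded division algebra of countable dimension for a subgroup of $H/Z$. That subgroup has a shorter series, so $B'$ has the Baire property. Proposition~\ref{p:transfer} now provides a simple $B$-module annihilated by $I$ and by no $\fa_n$.
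\end{proof}

\section{The ideal structure of ample groupoid algebras}
We now apply Theorem~\ref{t:baire} to the isotropy groups of an ample groupoid.

\subsection{General ideals}
Everything in this section is derived from the following statement.

\begin{Thm}\label{t:general}
Let $K$ be an uncountable field of characteristic $p$ and $\G$ an ample groupoid whose isotropy groups are countable and $p$-tame. Suppose that a chain $\fa$ persists on $K\G/I$. Then there are a unit $u$ and a simple $KG_u$-module $V$ such that $\Ind_u(V)$ is annihilated by $I$ and by none of the $\fa_n$.
\end{Thm}
\begin{proof}
Choose $f_0\in K\G$ and $a_n\in\fa_n$ with $f_n=a_n\cdots a_1f_0\notin I$ for all $n$. Let $U_0$ be a compact open set of units with $f_01_{U_0}=f_0$. Let $X_n$ be the set of $u\in U_0$ such that $f_n1_U\notin I$ for every compact open neighborhood $U$ of $u$. The $X_n$ are closed and decreasing. If $X_n$ were empty, then $U_0$ would be a finite disjoint union of compact open sets $U$ with $f_n1_U\in I$, forcing $f_n\in I$. So there is $u\in\bigcap X_n$.

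Put $Y=K\G u$. Since $u$ generates $Y$, we have $IY=I\cdot u$. If $f_n\cdot u=g\cdot u$ with $g\in I$, then Lemma~\ref{l:germ} gives $f_n1_U=g1_U\in I$ for some neighborhood $U$ of $u$, contrary to $u\in X_n$. Thus $\fa$ persists on $Y/IY$. The bimodule $Y$ is dense and $KG_u$ has the Baire property by Theorem~\ref{t:baire}, so Proposition~\ref{p:transfer}(3) applies.
\end{proof}

\begin{Cor}\label{c:radical}
Let $K$ and $\G$ be as in Theorem~\ref{t:general} and let $I$ be an ideal. The prime radical and the Jacobson radical of $K\G/I$ coincide. They are $T$-nilpotent, and equal the intersection of the annihilators of the induced simple modules killed by $I$.
\end{Cor}
\begin{proof}
Let $J/I$ be this intersection. It contains the Jacobson radical, which contains the prime radical. By Theorem~\ref{t:general}, the constant chain $J$ does not persist on $K\G/I$, so $J/I$ is $T$-nilpotent. If a prime $P\supseteq I$ did not contain $J$, then $K\G/P$ would be torsion-free for this chain, which would therefore persist.
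\end{proof}

\subsection{Primitive ideals}
This is the main result of the paper.

\begin{Thm}\label{t:main}
Let $K$ be an uncountable field of characteristic $p\geq0$ and $\G$ a second countable ample groupoid with $p$-tame isotropy groups. The following are equivalent for a prime ideal $P$ of $K\G$.
\begin{enumerate}
\item $P$ is primitive.
\item $P$ is rational, that is, the extended centroid of $K\G/P$ is algebraic over $K$.
\item $K\G/P$ is countably separated.
\item $P=\ann(\Ind_u(V))$ for some unit $u$ and some simple $KG_u$-module $V$.
\end{enumerate}
In particular, Exel's conjecture holds for $K\G$ if the isotropy groups are polycyclic-by-finite, or if $p=0$ and they are elementary amenable of finite Hirsch length.
\end{Thm}
\begin{proof}
The algebra $K\G$ has countable dimension, so Lemma~\ref{l:sep} shows that (1) implies (2) and that (2) implies (3). Proposition~\ref{p:transfer}(1) shows that (4) implies (1).

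Assume (3). Since $P$ is prime, a finite intersection of ideals that properly contain $P$ again properly contains $P$. So there is a chain $\fa$ of ideals properly containing $P$ such that every ideal properly containing $P$ contains some $\fa_n$. By primeness, $K\G/P$ is $\fa$-torsion-free, and so $\fa$ persists on it. Theorem~\ref{t:general} gives a simple $KG_u$-module $V$ such that $\ann(\Ind_u(V))$ contains $P$ but no $\fa_n$. This annihilator equals $P$.
\end{proof}

\subsection{Prime ideals}
For prime ideals no assumption on the size of the base ring is needed.

\begin{Thm}\label{t:prime}
Let $R$ be a commutative ring with unit and $\G$ a second countable ample groupoid. Assume that the isotropy groups are $p$-tame whenever $R$ maps to a field of characteristic $p$. Then the prime ideals of $R\G$ are exactly the ideals $\ann(\Ind_u(V))$, where $V$ is an $RG_u$-module with prime annihilator. One can always take $V$ to be a simple $LG_u$-module, for some field $L$ that is an $R$-algebra.
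\end{Thm}
\begin{proof}
By Proposition~\ref{p:transfer}(2), we have $c(I_1I_2)=c(I_1)c(I_2)$ for ideals $I_1,I_2$ of $R\G$. Hence $\ann(\Ind_u(V))$ is prime whenever $\ann(V)$ is.

Conversely, let $P$ be prime, put $A=R\G/P$, and let $C$ be the extended centroid of $A$. It is an $R$-algebra. Choose an uncountable field $L\supseteq C$. By Lemma~\ref{l:germ}, there is a surjection $L\G\to L\otimes_CAC$. Its kernel $P'$ has preimage $P$ in $R\G$. By Lemma~\ref{l:sep}(1), $L\G/P'$ is prime and countably separated. Theorem~\ref{t:main} gives a simple $LG_u$-module $V$ with $P'=\ann(\Ind_u(V))$. Viewing $V$ as an $RG_u$-module, we obtain the same induced module, and its annihilator in $R\G$ is $P$. The annihilator of $V$ in $RG_u$ is prime because $LG_u$ is generated by the image of $RG_u$ together with central elements.
\end{proof}

\section{Sharpness of the hypotheses}
It remains to see that finite Hirsch length is the right condition. A \emph{section} of a group is a quotient of a subgroup. By an \emph{action} we mean one on a second countable, locally compact, totally disconnected Hausdorff space.

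\begin{Prop}\label{p:wreath}
Let $K$ be a field and $\Gamma$ a countable group having $\ZZ\wr\ZZ$ as a section. Then $\Gamma$ has an action for which the algebra of the transformation groupoid does not satisfy Exel's conjecture. If $\Gamma=\ZZ\wr\ZZ$, all isotropy groups can be taken to be free abelian of countable rank.
\end{Prop}
\begin{proof}
Let $\Lambda\leq\Gamma$ map onto $\ZZ\wr\ZZ=\bigl(\bigoplus_{i\in\ZZ}\langle g_i\rangle\bigr)\rtimes\langle t\rangle$, and let $N$ be the preimage of the base group. Let $\Lambda$ act on the $2$-adic integers $X$ through $\Lambda/N=\ZZ$, by translation. Every isotropy group is $N$, and the groupoid algebra is $A=C(X,K)\rtimes\Lambda$.

Put $Q=K[x_i\mid i\in\ZZ]/(x_i^2\mid i\in\ZZ)$, and let $\mathfrak n$ be the kernel of the map $KN\to Q$ given by $g_i\mapsto1+x_i$. Then $A/\mathfrak nA=(C(X,K)\otimes Q)\rtimes\langle t\rangle$ is $\ZZ$-graded. The element $y=x_0t$ has degree one and is not nilpotent, since $y^n=x_0\cdots x_{n-1}t^n$. Comparing degrees shows that $1-y$ has no left inverse. So there is a simple $A$-module $M$, killed by $\mathfrak n$, on which $y$ has a non-zero fixed vector. In particular, $N$ acts non-trivially on $M$. On the other hand, suppose that $V$ is simple and $\mathfrak n$ kills $\Ind_u(V)$. Then $V$ is a simple $Q$-module, so $N$ acts trivially on $V$ and hence on $\Ind_u(V)$. Thus $\ann(M)$ is not the annihilator of an induced simple module.

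Now let $\Gamma$ act on $\Gamma\times_\Lambda X$, with groupoid algebra $A'$. The subset $X$ is compact open and meets every orbit, and $e=1_X$ satisfies $eA'e=A$. We have $M\cong eM'$ for a simple $A'$-module $M'$. If $\ann(M')=\ann(\Ind_u(V))$ with $V$ simple, then we may move $u$ into $X$. Intersecting with $A$ gives $\ann(M)=\ann(e\Ind_u(V))$. But $e\Ind_u(V)$ is the $A$-module induced from $V$, a contradiction.
\end{proof}

\begin{Thm}\label{t:sharp}
Let $K$ be an uncountable field of characteristic zero.
\begin{enumerate}
\item Let $H$ be a countable group that is linear or virtually solvable. Exel's conjecture holds over $K$ for all second countable ample groupoids whose isotropy groups are sections of $H$ if and only if $H$ is elementary amenable of finite Hirsch length.
\item Let $\Gamma$ be a finitely generated group that is linear or metabelian. Exel's conjecture holds over $K$ for all actions of $\Gamma$ if and only if $\Gamma$ is elementary amenable of finite Hirsch length.
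\end{enumerate}
\end{Thm}
\begin{proof}
Sufficiency follows in both cases from Theorem~\ref{t:main}. For necessity we use the theorem of Tits~\cite{Tits}: a linear group without non-abelian free subgroups is solvable-by-locally finite, and is virtually solvable if it is finitely generated.

Suppose that $H$ is not $0$-tame. Then either $H$ contains a free group of infinite rank, or it has a solvable subgroup with a derived factor of infinite torsion-free rank. In both cases $H$ has a free abelian section of countably infinite rank, and Proposition~\ref{p:wreath} applies.

Suppose that $\Gamma$ is not $0$-tame. We show that it has a section $\ZZ\wr\ZZ$. This is clear if $\Gamma$ has a non-abelian free subgroup. Otherwise, by the Lie--Kolchin--Mal'cev theorem in the linear case, we may pass to a subgroup of finite index and assume that there is a nilpotent $U\lhd\Gamma$ with $\Gamma/U$ abelian. The lower central factors of $U$ are quotients of tensor powers of $U/[U,U]$. So $E=\mathbb Q\otimes U/[U,U]$ is infinite dimensional. It is a finitely generated module over the commutative algebra $\mathbb Q[\Gamma/U]$, because $\Gamma/U$ is finitely presented. Hence there are $t\in\Gamma$ and $a\in U$ such that the conjugates of $a$ by the powers of $t$ are linearly independent in $E$. The images of $a$ and $t$ in $\Gamma/[U,U]$ generate $\ZZ\wr\ZZ$.
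\end{proof}

\begin{Rmk}
The field in Theorem~\ref{t:main} has to be uncountable, even for cyclic isotropy, as a device of Formanek~\cite{For} shows. Let $K$ be countable and list the non-zero elements of $K[t^{\pm1}]$ as $q_1,q_2,\ldots$. Let the free abelian group on $s_1,s_2,\ldots$ act freely on a Cantor set $X$, and let $\langle t\rangle$ act trivially. The groupoid algebra of the product group acts on $C(X,K(t))$, with $s_n$ acting by translation followed by division by $q_n$. All the elements $1-q_ns_n$ kill the constant function $1$, so they lie in a maximal left ideal. The corresponding simple module is annihilated by no $q_n$, whereas every induced simple module is annihilated by one. Thus, over countable fields, Theorem~\ref{t:prime} is the statement that survives.
\end{Rmk}

\end{document}
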